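\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Avg}{Avg}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{propn}{Proposition}

\begin{document}
\title[Nearly straight tube decompositions]{Nearly straight tube decompositions for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez bounded the mass density of a frequency-localized Schr\"odinger wave by an efficient positive sum of Lipschitz tubes of unit width. We show that each tube can be made to follow a classical velocity, with error at most $t^{1/2}\log^\beta(e+t)$ on every time interval of length $t$, for any $\beta>1/2$. This holds for all $C^{1,1}$ dispersion relations, and in that class the range of $\beta$ is optimal. For the Schr\"odinger equation itself $\beta<1/6$ is impossible. If the tubes may break at dyadic times, the optimal error for the Schr\"odinger equation is $(t\log\log t)^{1/2}$, up to a constant factor.
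\end{abstract}
\maketitle

This paper asks how straight the tubes can be in a positive decomposition of a Schr\"odinger wave. The wavepacket decomposition has straight tubes, each moving with the group velocity of its frequency, but it works at one scale at a time and its pieces interfere. The decomposition of Hern\'andez~\cite[Theorem 1]{Her} has positive pieces of unit width and arbitrary length, but its tubes are only known to obey a speed limit. We construct positive pieces of unit width which also have the geometry of wavepackets at all scales at once, up to a logarithm. We then show that a logarithm is necessary.

Let $\Phi:\R^d\to\R$ be a $C^1$ function with
\begin{equation}\label{phase}
|\nabla\Phi(\xi)-\nabla\Phi(\eta)|\le 2|\xi-\eta|.
\end{equation}
A \emph{solution} is a function $u(x,t)=u_t(x)=e^{-it\Phi(D)}u_0(x)$, where $D=-i\nabla$ and $u_0\in L^2(\R^d)$. The Schr\"odinger equation $i\partial_tu+\Delta u=0$ is the case $\Phi(\xi)=|\xi|^2$. Balls are closed and the Fourier transform is unitary. For a path $\gamma:\R\to\R^d$, let $T_\gamma$ be the indicator function of the tube $\{(x,t):|x-\gamma(t)|\le1\}$.

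A \emph{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Let $\Gamma_\omega(v)$ be the set of paths with
\[
|\gamma(t)-\gamma(s)-(t-s)v|\le\omega(|t-s|)\qquad\text{for all }s,t\in\R.
\]
Our main examples are $\omega_\beta(t)=t^{1/2}\log^\beta(e+t)$, $0\le\beta\le1$.

\begin{thm}[Nearly straight tube decomposition]\label{main}
Let $\omega$ be a modulus with
\begin{equation}\label{test}
\int_1^\infty\frac{dt}{\omega(t)^2}<\infty .
\end{equation}
There is a constant $C=C(d,\omega)$ with the following property. If $\Phi$ satisfies~\eqref{phase} and $\supp\hat u_0\subset B_1$, then there is a positive measure $\mu$ on the pairs $(\xi,\gamma)$ with $\xi\in\supp\hat u_0$ and $\gamma\in\Gamma_\omega(\nabla\Phi(\xi))$ such that
\begin{equation}\label{pointwise}
|u_t(x)|^2\le\int T_\gamma(x,t)\,d\mu(\xi,\gamma)
\end{equation}
for all $(x,t)\in\R^d\times\R$, and, for all Borel sets $E\subset\R^d$,
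\begin{equation}\label{marginal}
\mu\{\xi\in E\}\le C\int_E|\hat u_0|^2.
\end{equation}
\end{thm}

\emph{Remark:} Condition~\eqref{test} holds for $\omega_\beta$ when $\beta>1/2$. It persists when $\omega(t)$ is replaced by $\min(\omega(t),\delta t)$ with $\delta>0$. So for the Schr\"odinger equation we may also require that the paths be Lipschitz with $|\gamma'-2\xi|\le\delta$. The corollary below therefore contains the theorem of Hern\'andez, with any speed limit $V>2$.

The proof combines an analytic step with a probabilistic one. In the analytic step we measure the frequency more and more accurately. Once it is known to accuracy $1/\ell$, the mass density in the moving frame is constant for a time $\tau$, up to an error of relative mass $\tau/\ell^2$. In the probabilistic step a Poisson process refines paths at scale $2\ell$ into paths at scale $\ell$, and the only loss is this error. We take $\omega(\tau)\sim\ell$, so that~\eqref{test} is the summability of the losses over dyadic $\ell$.

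Given classes of paths $\Gamma(v)$, $v\in\R^d$, we say that $\Gamma$ \emph{suffices for $\Phi$} if there is a constant $C$ such that the following holds. Whenever $\supp\hat u_0\subset B_1$ and $R>0$, there are countably many $\xi_i\in\supp\hat u_0$, $\gamma_i\in\Gamma(\nabla\Phi(\xi_i))$ and $w_i\ge0$ with
\begin{equation}\label{suffices}
|u|^2\le\sum_iw_iT_{\gamma_i}\ \text{ on }\R^d\times[0,R],\qquad \sum_iw_i\le C\|u_0\|_2^2 .
\end{equation}

\begin{cor}\label{cor}
Under~\eqref{phase} and~\eqref{test}, $\Gamma_\omega$ suffices for $\Phi$. Moreover, if $\supp\hat u_0\subset B_1$, then for every weight $w\ge0$,
\begin{equation}\label{stein}
\int_{\R^{d+1}}|u|^2w\le C\int|\hat u_0(\xi)|^2\Big(\sup_{\gamma\in\Gamma_\omega(\nabla\Phi(\xi))}\int T_\gamma w\Big)\,d\xi .
\end{equation}
\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor} using Theorem~\ref{main}]
By separability the pairs $(\xi,\gamma)$ split into countably many Borel classes, in each of which the paths stay within distance $1$ of one representative on $[0,R]$. Give the representative the mass of its class, and cover its tube of radius $2$ by $O_d(1)$ translated unit tubes. This gives~\eqref{suffices}. For~\eqref{stein}, integrate~\eqref{pointwise} against $w$ and use~\eqref{marginal}.
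\end{proof}

\subsection{The logarithm is necessary}
Scaling suggests that the modulus $at^{1/2}$ should suffice for large $a$. It does not.

\begin{thm}\label{neg}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] If $\beta<1/6$, then $\Gamma_{a\omega_\beta}$ does not suffice for the Schr\"odinger equation, for any $a>0$.
\item[(b)] There is a $\Phi\in C^2(\R^d)$ satisfying~\eqref{phase} for which $\Gamma_{a\omega_{1/2}}$ does not suffice, for any $a>0$.
\end{enumerate}
\end{thm}

Thus the conclusion of Theorem~\ref{main} holds for $\omega_\beta$ if and only if $\beta>1/2$. For the single phase $|\xi|^2$ we leave the range $1/6\le\beta\le1/2$ undecided. Our counterexamples use the requirement, built into the definition of ``suffices'', that the tubes follow group velocities of frequencies of $u$.

\subsection{Broken tubes}
There is a sharp answer for the Schr\"odinger equation if we only ask that a tube lie in one wavepacket over each \emph{dyadic} time interval. Let $\Gamma^{\rm br}_a(v)$ consist of the paths which are affine with velocity $v$ on each interval $[j,j+1)$, $j\in\Z$, and satisfy
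\[
|\gamma(t)-\gamma(s)-(t-s)v|\le a\sqrt{|I|\log\log(16+|I|)}\qquad(s,t\in I)
\]
for every dyadic interval $I=[j2^k,(j+1)2^k)$ with $k\ge0$. These paths may jump at integer times.

\begin{thm}[Iterated logarithm for broken tubes]\label{lil}
There are constants $0<a_0<a_1(d)$ such that $\Gamma^{\rm br}_a$ suffices for the Schr\"odinger equation when $a\ge a_1(d)$, and does not suffice when $a\le a_0$.
\end{thm}

Together with Theorem~\ref{neg}(a), this shows that the power of the logarithm is the price of continuity of the tubes.

\subsection{Earlier work}
With straight tubes, \eqref{stein} would be a form of Stein's conjectured weighted extension estimate, which implies the Mizohata--Takeuchi conjecture. Cairo~\cite{Cai} disproved the latter. Cairo and Zhang~\cite{CZ} found a power loss for certain convex hypersurfaces, and Cairo, Fenves, Kova\v c, Oliveira, Zakharov and Zhang~\cite{CFK} found one for the paraboloid. So the tubes in~\cite{Her} must be allowed to bend, and our theorems measure by how much. A different positive description of $|u_t|^2$, as the law of a diffusion, comes from Nelson's stochastic mechanics~\cite{Car}. Those paths obey no deterministic modulus of continuity.

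Several of our tools are borrowed. The locally constant property, and the idea of turning a finite speed inequality into paths by a matching theorem, come from~\cite{Her}. Decomposing waves with a loss of only $1+\eps$ per scale goes back at least to Tao~\cite{Tao}. Section~\ref{selection} uses a variant of the Poisson coupling of~\cite{LE,AS}, which is applied to transport problems in~\cite{LA}. Counterexamples are amplified by tensor powers in~\cite{CFK}, using number fields. We also use tensor powers, but we place the factors at a progression-free set of scales.

\subsection{Plan of the paper}
Section~\ref{properties} contains the estimates for frequency-localized solutions, and Section~\ref{selection} the probabilistic step. Section~\ref{decomposition} proves Theorem~\ref{main} and the positive half of Theorem~\ref{lil}. The counterexamples are in Section~\ref{counter}.

\section{Properties of frequency-localized solutions}\label{properties}

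It is convenient to work in a class that is closed under adding error terms. A \emph{density} is a function
\[
\rho(x,t)=\int|u^\alpha(x,t)|^2\,d\alpha,
\]
given together with a measurable family of solutions $u^\alpha$ over a $\sigma$-finite measure space, whose \emph{spectrum} $\sigma(\eta)=\int|\hat u_0^\alpha(\eta)|^2\,d\alpha$ is integrable and vanishes outside $B_1$. A density is bounded and continuous, and $\int\rho(x,t)\,dx=\int\sigma$ for all $t$. Convolutions are always in $x$. If $\kappa\ge0$ is integrable, then $\rho*\kappa$ is a density with spectrum $\|\kappa\|_1\sigma$, because translates of solutions are solutions. In this section constants depend only on $d$.

\subsection{Locally constant}
\begin{lemma}\label{lc}
If $\supp\hat u_0\subset B_1$, there is a density $\rho_0$ with spectrum $C|\hat u_0|^2$ such that $|u(x,t)|^2\le\rho_0(y,t)$ for $|x-y|\le1$. For the Schr\"odinger equation we also have $|u(x,t+s)|^2\le\rho_0(y,t)$ for $|x-y|\le1$ and $|s|\le1$.
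\end{lemma}
\begin{proof}
Using a smooth frequency cutoff, write $u_{t+s}=K_s*u_t$. We have $|K_s(z)|\le C(1+|z|)^{-d-1}$ for $s=0$, and in the Schr\"odinger case for all $|s|\le1$. By Cauchy--Schwarz we may take $\rho_0=C|u|^2*(1+|\cdot|)^{-d-1}$.
\end{proof}

\subsection{Measuring the frequency}
\begin{lemma}\label{filter}
Let $\chi$ be bounded, with $\|\chi\|_2=1$ and $\int_{|y|>r}|\check\chi|^2\le\eps\le\frac12$. Let $\nu$ be $|\check\chi|^21_{B_r}$, normalized to have integral $1$. For every density $\rho$ with spectrum $\sigma$ there are densities $\rho_\xi$, $\xi\in\R^d$, with spectra $(1+2\eps)|\chi(\eta-\xi)|^2\sigma(\eta)$, such that
\[
\rho*\nu\le\int\rho_\xi\,d\xi .
\]
\end{lemma}
\begin{proof}
Plancherel's theorem in $\xi$ gives $\int|\chi(D-\xi)u^\alpha|^2\,d\xi=|u^\alpha|^2*|\check\chi|^2$. Since $\nu\le(1+2\eps)|\check\chi|^2$, we may take $\rho_\xi=(1+2\eps)\int|\chi(D-\xi)u^\alpha|^2\,d\alpha$.
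\end{proof}

\subsection{Slow variation}
\begin{lemma}\label{slow}
Let $v=\nabla\Phi(\xi)$, $\tau>0$ and $0<\eps\le1$. For every density $\rho$ with spectrum $\sigma$ there is a density $\rho^*$, with spectrum at most
\[
\big(1+\eps+4\eps^{-1}\tau^2|\eta-\xi|^4\big)\sigma(\eta),
\]
such that $\rho(x+sv,t+s)\le\rho^*(x,t)$ for $|s|\le\tau$.
\end{lemma}
\begin{proof}
Put $\psi(\eta)=\Phi(\eta)-\Phi(\xi)-v\cdot(\eta-\xi)$, so that $|\psi(\eta)|\le|\eta-\xi|^2$. For any solution, $|u(x+sv,t+s)|=|e^{-is\psi(D)}u_t(x)|$. By the fundamental theorem of calculus and Cauchy--Schwarz, the square of this quantity is at most
\[
(1+\eps)|u_t(x)|^2+(1+\eps^{-1})\,\tau\int_{-\tau}^{\tau}|\psi(D)e^{-is'\psi(D)}u_t(x)|^2\,ds'.
\]
Each function $\psi(D)e^{-is'\psi(D)}u$ is again a solution. Apply this bound to $u^\alpha$ and integrate in $\alpha$.
\end{proof}

\subsection{Finite speed with Gaussian error}
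The next estimate is used only for broken tubes.
\begin{lemma}\label{speed}
Let $\Phi=|\cdot|^2$, $b\ge1$ and $\ell>0$. Let $\rho$ be a density whose spectrum $\sigma$ vanishes outside $B_{b/\ell}(\xi)$. There is a density $\rho^+$ with spectrum at most $(1+Ce^{-b^2})\sigma$ such that
\[
\int_E\rho(x,t+s)\,dx\le\int_{E-2s\xi+B_{Cb\ell}}\rho^+(x,t)\,dx
\]
for all closed sets $E$, all $t$, and $s\in\{0,\ell^2,2\ell^2,3\ell^2\}$.
\end{lemma}
\begin{proof}
By the Galilean and scaling symmetries we may assume $\xi=0$ and $\ell=1$. Put $\eps=e^{-b^2}$ and $\varphi=1_{B_{3b}}*\pi^{-d/2}e^{-|\cdot|^2}$. Then $0\le\varphi\le1$, and $1-\varphi\le C\eps$ on $B_b$. Moreover $\varphi$ is entire, with $|\varphi(\eta+i\zeta)|\le e^{|\zeta|^2}\varphi(\eta)$. Shifting the contour by $iby/|y|$ shows that the kernel of the multiplier $e^{-is|\eta|^2}\varphi(\eta)$ is bounded at $y$ by
\[
e^{b^2-b|y|}\int e^{6b|\eta|}\varphi(\eta)\,d\eta\le e^{Cb^2-b|y|}.
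\]
Truncate the kernel to $B_{C'b}$, with $C'$ so large that the discarded part has $L^1$ norm at most $\eps$. The resulting multiplier $m_s$ satisfies $\|m_s\|_\infty\le1+\eps$, and $r_s=e^{-is|\cdot|^2}-m_s$ is $O(\eps)$ on $B_b$. On $E$, the function $m_s(D)u_t$ depends only on the restriction of $u_t$ to $E+B_{C'b}$. Hence
\[
\int_E|u_{t+s}|^2\le(1+\eps)^3\int_{E+B_{C'b}}|u_t|^2+(1+\eps^{-1})\int_E|r_s(D)u_t|^2 .
\]
Take $\rho^+=(1+\eps)^3\rho+(1+\eps^{-1})\sum_s\int|r_s(D)u^\alpha|^2\,d\alpha$.
\end{proof}

\section{The selection problem}\label{selection}

Fix $R>0$ and let $\mathcal Q=\mathbb Q\cap[-R,R]$. A \emph{track} is a function $\gamma:G\to\R^d$ whose domain $G$ is a subset of $\mathcal Q$. The times outside $G$ will later be spent moving from one line to another. A track is \emph{$(v,\tau)$-straight} if
\[
\gamma(t)-\gamma(s)=(t-s)v\qquad\text{for all }s,t\in G\text{ with }|t-s|\le\tau .
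\]
A measure on tracks \emph{covers} a function $\rho(x,t)$ if, for each $t\in\mathcal Q$, the distribution of $\gamma(t)$ on the set $\{t\in G\}$ dominates $\rho(x,t)\,dx$.

The following proposition removes a convolution without adding any mass.

\begin{propn}\label{select}
Let $\rho,\rho^*$ be densities and let $\nu,\nu^*\ge0$ be integrable, with $\int\nu=1$. Suppose that, for $|s|\le\tau$,
\[
\rho(x+sv,t+s)\le\rho^*(x,t),\qquad \nu(z+s(v'-v))\le\nu^*(z).
\]
Suppose that a measure on $(v',\tau)$-straight tracks covers $\rho^**\nu^*$. Then one can attach to each track $\gamma$ a random $(v,\tau)$-straight track $\tilde\gamma$, defined on a subset of the domain of $\gamma$, so that $\gamma(t)-\tilde\gamma(t)\in\supp\nu$ and the tracks $\tilde\gamma$ cover $\rho$.
\end{propn}
\begin{proof}
Fix $\gamma$ with domain $G$. For $t\in G$ and $y\in\R^d$ put
\begin{align*}
f_t(y)&=\rho(y+tv,t)\,\nu(\gamma(t)-y-tv),\\
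f_t^*(y)&=\rho^*(y+tv,t)\,\nu^*(\gamma(t)-y-tv).
\end{align*}
The hypotheses give $f_s\le f_t^*$ whenever $s,t\in G$ and $|s-t|\le\tau$.

Take a Poisson process on $\R^d\times(0,\infty)$ with Lebesgue intensity. Say that a point $(y,\theta)$ of the process \emph{wins at time $t\in G$} if
\[
f_t(y)/\theta>f_t^*(y')/\theta'
\]
for every other point $(y',\theta')$. In that case set $\tilde\gamma(t)=y+tv$. If no point wins, leave $\tilde\gamma(t)$ undefined. Suppose that different points $(y,\theta)$ and $(y',\theta')$ won at times $t$ and $s$ with $|s-t|\le\tau$. Then
\[
\frac{f_t(y)}\theta>\frac{f_t^*(y')}{\theta'}\ge\frac{f_s(y')}{\theta'}>\frac{f_s^*(y)}\theta\ge\frac{f_t(y)}\theta,
\]
which is absurd. So $\tilde\gamma$ is well defined and $(v,\tau)$-straight. A winner has $f_t(y)>0$, so $\gamma(t)-\tilde\gamma(t)\in\supp\nu$.

Now fix $t$ and put $W(z)=(\rho^**\nu^*)(z,t)$, so that $\int f_t^*=W(\gamma(t))$. A point inserted at $(y,\theta)$, with $f_t(y)>0$, wins with probability $\exp(-\theta W(\gamma(t))/f_t(y))$. Apply the Mecke formula~\cite[Theorem 4.1]{LP} and integrate in $\theta$. If $W(\gamma(t))>0$, we find that the first coordinate of the winner has the sub-probability distribution $f_t(y)\,dy/W(\gamma(t))$. The distribution of $\gamma(t)$ dominates $W(z)\,dz$, so the distribution of $\tilde\gamma(t)$ dominates
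\[
\rho(x,t)\Big(\int_{\{W>0\}}\nu(z-x)\,dz\Big)\,dx .
\]
This equals $\rho(x,t)\,dx$, because $\int\nu=1$ and $(\rho*\nu)(\cdot,t)$ vanishes wherever $W$ does.
\end{proof}

\section{The nearly straight tube decomposition}\label{decomposition}

\subsection{Proof of Theorem~\ref{main}}
Here constants may depend on $d$ and $\omega$.

\emph{Scales.} For $k\ge-1$ define
\[
\ell_k=2^k\ell_0,\qquad\omega(\tau_k)=20\sqrt d\,\ell_k,\qquad\eps_k=\tau_k/\ell_k^2.
\]
Concavity gives $\tau_k\ge2\tau_{k-1}$, and so $\eps_k\le800d\int_{\tau_{k-1}}^{\tau_k}\omega^{-2}$ for $k\geq 0$. By~\eqref{test} we can choose $\ell_0\ge1$ so that $\sum_{k\ge0}\eps_k$ is less than a small dimensional constant.

Fix $g\in C_c^\infty(B_1)$ with $\|g\|_2=1$. For $k\ge1$ let $\phi_k$ be the restriction of $\hat g$ to $\{|z|\le1/\eps_{k+1}\}$, normalized in $L^2$. Since $\hat g$ decays rapidly, $\|\phi_k-\hat g\|_2^2\le\eps_{k+1}$, and each moment of $|\phi_k|^2$ is bounded uniformly in $k$. Lemma~\ref{filter} applies to $\chi_k(\eta)=\ell_k^{d/2}\phi_k(\ell_k\eta)$ with $r=\ell_k$ and $\eps=\eps_{k+1}$. Let $\nu_k$ be the corresponding function $\nu$.

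\emph{From small scales to large scales.} We define densities $\rho_k$ depending on labels $\xi_1,\dots,\xi_k\in\R^d$. Put $\xi_{-1}=\xi_0=0$ and $v_k=\nabla\Phi(\xi_k)$, and take $\rho_0$ from Lemma~\ref{lc}. Given $\rho_k$, let $\rho_k^*$ be given by Lemma~\ref{slow} with parameters $\xi_{k-1},\tau_k,\eps_k$. Put
\[
h_k=\tau_k|v_k-v_{k-1}|,\qquad\kappa_k=\frac{1_{B_{\ell_k}}}{|B_{\ell_k}|},\qquad\kappa_k^*=\frac{1_{B_{\ell_k+h_k}}}{|B_{\ell_k}|}.
\]
Apply Lemma~\ref{filter} with $\chi_{k+1}$ to $\rho_k^**\kappa_k^*$. This defines $\rho_{k+1}$, and
\begin{equation}\label{recursion}
\rho_k^**\kappa_k^**\nu_{k+1}\le\int\rho_{k+1}\,d\xi_{k+1}.
\end{equation}
Given $R$, stop at an index $K\ge2$ with $\tau_K\ge2R$.

We next bound the spectrum $\sigma_K^*$ of $\rho_K^*$. Fix $\eta\in B_1$ and put $z_k=\ell_k(\eta-\xi_k)$. Passing from $\rho_k$ to $\rho_k^*$ multiplies the spectrum at $\eta$ by at most $1+\eps_k+64\eps_k|z_{k-1}|^4$. By~\eqref{phase}, convolution with $\kappa_k^*$ multiplies it by
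\[
(1+h_k/\ell_k)^d\le(1+2\eps_k|z_k|)^d(1+4\eps_k|z_{k-1}|)^d .
\]
Since $|z_{-1}|,|z_0|\le\ell_0$, collecting the factors that involve each $z_k$ gives
\[
\sigma_K^*(\eta)\le C|\hat u_0(\eta)|^2\prod_{k=1}^K\ell_k^d|\phi_k(z_k)|^2\Big(1+C(\eps_k+\eps_{k+1})(1+|z_k|)^{2d+4}\Big).
\]
The $k$th factor has integral at most $1+C(\eps_k+\eps_{k+1})$ in $\xi_k$. Therefore, uniformly in $K$,
\begin{equation}\label{total}
\int\sigma_K^*(\eta)\,d\xi_1\cdots d\xi_K\le C|\hat u_0(\eta)|^2 .
\end{equation}
Moreover, wherever $\sigma_K^*(\eta)\ne0$ we have
\begin{equation}\label{labels}
|\eta-\xi_{k-1}|\le(\eps_k\ell_{k-1})^{-1},\qquad 2\le k\le K .
\end{equation}

\emph{From large scales to small scales.} For each $(\xi_1,\dots,\xi_K)$, take the lines $\gamma_K(t)=y+tv_{K-1}$ with the measure $\rho_K^*(y,0)\,dy$. By Lemma~\ref{slow} they cover $\rho_K$. Mark each line with an independent frequency $\eta$ whose law is proportional to $\sigma_K^*$, and integrate the labels against Lebesgue measure. By~\eqref{total}, the distribution of $\eta$ is at most $C|\hat u_0(\eta)|^2\,d\eta$. The following steps only add randomness, so they preserve this distribution.

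We construct $(v_{k-1},\tau_k)$-straight tracks $\gamma_k$, for $k=K-1,\dots,0$, which cover $\rho_k$ when $\xi_1,\dots,\xi_k$ are fixed and the later labels are integrated out. Suppose that $\gamma_{k+1}$ has been constructed, and fix $\xi_1,\dots,\xi_k$. The tracks $\gamma_{k+1}$ are all $(v_k,\tau_k)$-straight, and after integration in $\xi_{k+1}$ they cover the right side of~\eqref{recursion}. Proposition~\ref{select}, with
\[
v=v_{k-1},\quad v'=v_k,\quad\tau=\tau_k,\quad\nu=\kappa_k*\nu_{k+1},\quad\nu^*=\kappa_k^**\nu_{k+1},
\]
produces $\gamma_k$, and $|\gamma_k-\gamma_{k+1}|\le3\ell_k$ on the domain of $\gamma_k$. In the end the tracks $\gamma_0$ cover $\rho_0$, and $|\gamma_0-\gamma_k|\le3\ell_k$ on the domain $G$ of $\gamma_0$.

\emph{From tracks to paths.} Discard the tracks with empty domain, and put $Y(t)=\gamma_0(t)-t\nabla\Phi(\eta)$ for $t\in G$. If $s,t\in G$ and $|t-s|\le\tau_k$, where $2\le k\le K$, then the straightness of $\gamma_k$ and~\eqref{labels} give
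\[
|Y(t)-Y(s)|\le6\ell_k+2\tau_k|\eta-\xi_{k-1}|\le10\ell_k=d^{-1/2}\omega(\tau_{k-1}).
\]
Using the least such $k$, we obtain $|Y(t)-Y(s)|\le10\ell_2+d^{-1/2}\omega(|t-s|)$ for all $s,t\in G$. Define $\tilde Y$ on $\R$, one coordinate at a time, by McShane's formula
\[
\tilde Y_i(t)=\inf_{s\in G}\big(Y_i(s)+d^{-1/2}\omega(|t-s|)\big).
\]
Since $\omega$ is subadditive, the path $\gamma(t)=\tilde Y(t)+t\nabla\Phi(\eta)$ belongs to $\Gamma_\omega(\nabla\Phi(\eta))$. Also $|\gamma-\gamma_0|\le10\sqrt d\,\ell_2$ on $G$. Let $\mu_R$ be the distribution of $(\eta,\gamma)$, and put $r=1+10\sqrt d\,\ell_2$. Then $\mu_R$ satisfies~\eqref{marginal}, and for $t\in\mathcal Q$,
\begin{equation}\label{finiteR}
\mu_R\{|\gamma(t)-x|\le r\}\ge\int_{B_1(x)}\rho_0(y,t)\,dy\ge|B_1|\,|u(x,t)|^2 .
\end{equation}

\emph{Passing to all times.} Give paths the topology of locally uniform convergence. By the Arzel\`a--Ascoli theorem, the space of pairs in Theorem~\ref{main} is locally compact and $\sigma$-compact, and its subsets $\{|\gamma(t)-x|\le r\}$ are compact. Let $\mu$ be a vague limit of $\mu_R$ along a sequence $R\to\infty$. Upper bounds on open sets and lower bounds on compact sets pass to this limit. Hence $\mu$ satisfies~\eqref{marginal}, by outer regularity, and it satisfies~\eqref{finiteR} for all rational $t$. The paths are equicontinuous and $u$ is continuous, so~\eqref{finiteR} holds for all real $t$ with $r+1$ in place of $r$. Finally, cover $B_{r+1}$ by finitely many unit balls, replace each path by the corresponding translates, and divide the measure by $|B_1|$. This gives~\eqref{pointwise}. \qed

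\subsection{Proof of Theorem~\ref{lil} for large $a$}
We use the following form of Strassen's theorem~\cite[Theorem 11]{Str}. Suppose finite measures on $\R^d$ satisfy $\lambda_1(E)\le\lambda_2(E+B_r)$ for all closed $E$. Then some Markov kernel which moves points by at most $r$ sends $\lambda_2$ to a measure dominating $\lambda_1$. (To reduce to equal masses, give $\lambda_1$ an extra atom that may be matched with any point.) By measurable selection, the kernel can be chosen measurably in parameters.

Put $\ell_k=2^k$ and $b_k=2\sqrt{\log(k+k_0)}$, with $k_0=k_0(d)$ large. Let $\chi_k$ be the restriction of $e^{-\ell_k^2|\eta|^2/2}$ to $B_{b_k/\ell_k}$, normalized in $L^2$. Comparison with the full Gaussian shows that Lemma~\ref{filter} applies with $r=b_k\ell_k$ and $\eps=Ce^{-b_k^2/2}=C(k+k_0)^{-2}$.

Start with $\rho_0$ from Lemma~\ref{lc} and $\xi_0=0$. Given $\rho_k$, with spectrum in $B_{b_k/\ell_k}(\xi_k)$, form $\rho_k^+$ by Lemma~\ref{speed}. Then apply Lemma~\ref{filter} with $\chi_{k+1}$ to $\rho_k^+$ to obtain $\rho_{k+1}$. The two lemmas give
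\begin{equation}\label{hall}
\int_E\rho_k(x,t+s)\,dx\le\int_{E-2s\xi_k+B_{Cb_k\ell_k}}\int\rho_{k+1}(x,t)\,d\xi_{k+1}\,dx
\end{equation}
for $s\in\{0,4^k,2\cdot4^k,3\cdot4^k\}$. The losses are summable, so the spectrum of $\rho_K$, integrated over all labels, is at most $C|\hat u_0|^2$ uniformly in $K$.

Choose $K$ with $4^K>R$. We attach a point $x_I$ to each interval $I=[t_I,t_I+4^k)\subset[0,4^K)$ with $t_I\in4^k\Z$ and $0\le k\le K$. For the top interval $I_0$, distribute $x_{I_0}$ according to $\rho_K(x,0)\,dx$, and choose a mark $\eta$ from the spectrum as before. Then $|\eta-\xi_k|\le b_k/\ell_k$ for all $k$. Given $x_I$ with $|I|=4^{k+1}$, choose $x_J$ for each of its four children $J$ using Strassen's theorem and~\eqref{hall}. Inductively, the distribution of $x_J$ dominates $\rho_k(x,t_J)\,dx$ once the labels after $\xi_k$ are integrated out, and
\begin{equation}\label{child}
|x_J-x_I-2\eta(t_J-t_I)|\le Cb_k2^k .
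\end{equation}

Put $\gamma(t)=x_I+2\eta(t-t_I)$ on each unit interval $I\subset I_0$, and $\gamma(t)=x_{I_0}+2\eta t$ outside $I_0$. Summing~\eqref{child} shows that $\gamma(t)-2\eta t$ oscillates by at most $Cb_k2^k$ on each dyadic interval of length $4^k$. Hence $\gamma\in\Gamma_a^{\rm br}(2\eta)$ for $a\ge a_1(d)$. By Lemma~\ref{lc}, for $t\in[0,R]$ the paths with $|\gamma(t)-x|\le3$ have measure at least $|B_1||u(x,t)|^2$. The argument of Corollary~\ref{cor} now gives~\eqref{suffices}. \qed

\section{Counterexamples}\label{counter}

All our examples are periodic functions of $x_1$. We write $\Avg$ for the mean over a period.

\begin{lemma}\label{periodic}
Suppose that $\Gamma$ suffices for $\Phi$ with constant $C_*$. Let
\[
F(x_1,t)=\sum_{\xi\in\Xi}c_\xi e^{i(\xi x_1-t\Phi(\xi e_1))},\qquad\sum|c_\xi|^2=1,
\]
where $\Xi\subset(-1,1)$ is finite. Suppose that $F$ and the Borel set $\mathcal G\subset\R\times[0,R]$, with slices $\mathcal G_t$, have a common period in $x_1$. Then for every probability measure $\lambda$ on $[0,R]$,
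\[
\int\Avg(1_{\mathcal G_t}|F(\cdot,t)|^2)\,d\lambda(t)\le C_*|B_1|\sup_\gamma\lambda\{t:\dist(\gamma(t)\cdot e_1,\mathcal G_t)\le1\},
\]
where the supremum is over $\gamma\in\Gamma(v)$ with $\dist(v,\nabla\Phi(\Xi e_1))\le1/R$.
\end{lemma}
\begin{proof}
Take $\|\psi\|_2=1$ with $\hat\psi\in C_c^\infty(B_1)$, and put $\psi_L(x)=L^{-d/2}\psi(x/L)$ and $u_0=F(x_1,0)\psi_L(x)$. The support of $\hat u_0$ lies within $1/L$ of $\Xi e_1$. As $L\to\infty$ we have $\|u_0\|_2\to1$, and $\|u_t-F(\cdot,t)\psi_L\|_2\to0$ uniformly on $[0,R]$ by Plancherel's theorem. Integrate~\eqref{suffices} against $1_{\mathcal G}(x_1,t)\,dx\,d\lambda(t)$ and let $L\to\infty$.
\end{proof}

\subsection{Amplification}
In this subsection and the next two, $\Phi=|\cdot|^2$. We use the coordinate $x=x_1/\sqrt{2\pi}$ and write $e(x)=e^{2\pi ix}$. Plane waves then take the form $e(\xi x-\xi^2t)$, with velocity $2\xi$. Passing to this coordinate only decreases distances.

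A \emph{seed} consists of powers of two $Q\ge A\ge1$, a solution
\[
U(x,s)=\sum_{|m|\le Q}c_me(mx-m^2s),\qquad\sum|c_m|^2=1,
\]
a set of times $S\subset Q^{-1}\Z\cap[0,Q]$, and sets $G_s\subset\R/\Z$ for $s\in S$, each a union of at most two arcs. Put
\[
p=\frac1{|S|}\sum_{s\in S}\int_{G_s}|U(x,s)|^2\,dx.
\]
Let $q$ be the largest possible proportion of $s\in S$ with
\begin{equation}\label{success}
\dist(2ms+y(s),G_s)\le1/Q,
\end{equation}
where $c_m\ne0$ and $y:S\to\R$ satisfies $|y(s)-y(s')|\le A|s-s'|^{1/2}$. A seed with $p>q$ is a small obstruction, and we now raise it to a high power.

By Behrend's theorem~\cite{Beh}, there is a set $\mathcal K\subset\{1,\dots,H\}$ with $J$ elements and no three-term arithmetic progression, where $H=J^{1+o(1)}$ as $J\to\infty$. Let $M$ be the least power of two above $C_0J^3Q^3p^{-J}$, where $C_0$ is a large absolute constant, and put $R=M^{2H+1}$.

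\begin{propn}\label{amplify}
Suppose that $\Gamma$ suffices for the Schr\"odinger equation with constant $C_*$. Suppose that one of the following holds for all $v$ and $\gamma\in\Gamma(v)$, where $Y(t)=\gamma(t)-tv$:
\begin{enumerate}
\item[(i)] $|Y(t)-Y(t')|\le A|t-t'|^{1/2}$ for $t,t'\in[0,R]$;
\item[(ii)] $S=\{0,1/Q\}$, and $|Y(t)-Y(t')|\le A(|I|/2)^{1/2}$ whenever $t,t'$ lie in a dyadic interval $I$ with $1\le|I|\le R$.
\end{enumerate}
Then $p^J\le2C_*|B_1|q^J$.
\end{propn}
\begin{proof}
All indices below range over $\mathcal K$. For $\mathbf m=(m_k)$ with every $c_{m_k}\neq0$, and for $\mathbf s=(s_k)\in S^{\mathcal K}$, put
\[
\xi(\mathbf m)=\sum_km_kM^{-k},\qquad t(\mathbf s)=\sum_ks_kM^{2k}.
\]
Both maps are injective, $|\xi(\mathbf m)|\le2Q/M$, and $0\le t(\mathbf s)<R$. We apply Lemma~\ref{periodic} with $\lambda$ uniform on the times $t(\mathbf s)$ and
\begin{align*}
F(x,t)&=\sum_{\mathbf m}\Big(\prod_kc_{m_k}\Big)e\big(\xi(\mathbf m)x-\xi(\mathbf m)^2t\big),\\
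\mathcal G_{t(\mathbf s)}&=\{x:M^{-k}x\in G_{s_k}\text{ for all }k\}.
\end{align*}

\emph{The mass on $\mathcal G$.} We have $\xi(\mathbf m)^2t(\mathbf s)=\sum_{i,j,k}m_im_js_kM^{2k-i-j}$. The terms with $2k>i+j$ are integers, since $Q$ divides $M$. Those with $2k<i+j$ have size at most $Q^3/M$. Since $\mathcal K$ has no progression, $2k=i+j$ forces $i=j=k$. Thus
\[
\xi(\mathbf m)^2t(\mathbf s)\equiv\sum_km_k^2s_k+O(J^3Q^3/M)\pmod 1 .
\]
By Parseval's identity, $F(x,t(\mathbf s))$ differs from $\prod_kU(M^{-k}x,s_k)$ by $O(J^3Q^3/M)$ in normalized $L^2$ norm.

The function $g_k=1_{G_{s_k}}|U(\cdot,s_k)|^2$ has variation $O(Q)$ on the circle. The product $\prod_{j<k}g_j(M^{-j}x)$ is nonnegative, has period $M^{k-1}$, and has mean at most $1$ by Parseval. So multiplying it by $g_k(M^{-k}x)$ multiplies its mean by $\int g_k$, up to an additive error $O(Q/M)$. Iterating and averaging over $\mathbf s$, we get
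\[
\int\Avg(1_{\mathcal G_t}|F(\cdot,t)|^2)\,d\lambda(t)\ge p^J-O(J^3Q^3/M)\ge p^J/2 .
\]

\emph{The visits of one tube to $\mathcal G$.} Consider a path $tv+Y(t)$ in the coordinate $x$, with $|v-2\xi(\mathbf m)|\le1/R$. The same argument about progressions gives
\[
M^{-k}v\,t(\mathbf s)\equiv2m_ks_k+O(J^2Q^2/M)\pmod 1 .
\]
Fix $k$ and the digits $s_j$ with $j>k$. Put $t_*=\sum_{j>k}s_jM^{2j}$ and
\[
y(s)=M^{-k}Y(t_*+sM^{2k}),\qquad s\in S.
\]
Then $|y(s)-y(s')|\le A|s-s'|^{1/2}$. In case (ii) this follows by using the dyadic interval $[t_*,t_*+2M^{2k}/Q)$.

Whatever the lower digits are, $t(\mathbf s)$ lies in the dyadic interval of length $2QM^{2k-2}$ that starts at $t_*+s_kM^{2k}$. So in both cases $M^{-k}Y(t(\mathbf s))=y(s_k)+O(Q^2/M)$. Consequently, if the path is within $1$ of $\mathcal G_{t(\mathbf s)}$ at time $t(\mathbf s)$, then~\eqref{success} holds with $m=m_k$ and $s=s_k$. Given the higher digits, this leaves at most $q|S|$ choices of $s_k$. The set of such times therefore has $\lambda$-measure at most $q^J$, and Lemma~\ref{periodic} finishes the proof.
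\end{proof}

\subsection{Proof of Theorem~\ref{neg}(a)}
The seed is a standing wave. Its tubes must keep crossing its nodal lines, near which there is very little mass.

Let $A$ be a large power of two, and put
\[
h=2^{-11}A^{-2},\qquad\Delta=h^2/A^2,\qquad Q=1/\Delta=2^{22}A^6 .
\]
Take $U=\sqrt2\sin(2\pi x)e(-s)$, $S=\Delta\Z\cap[0,A^2]$, and $G_s=\{x:\dist(x,\frac12\Z)\ge2h\}$. Then
\[
1-p\le2\int_{-2h}^{2h}8\pi^2x^2\,dx\le2^{10}h^3=\Delta/2 .
\]
A sequence $\pm2s+y(s)$ as in~\eqref{success} has steps of size at most $2\Delta+h\le2h$, and its endpoints are at least $2A^2-A^2=A^2$ apart. It therefore comes within $h$ of at least $2A^2$ different points of $\frac12\Z$. At each of these times~\eqref{success} fails. Since $|S|\le2A^2/\Delta$, we get $q\le1-\Delta$.

Fix a positive integer $\Lambda$ and let $J=\Lambda Q$. Then $p^J\ge e^{-\Lambda}$ and $(p/q)^J\ge\Lambda/2$. The first bound shows that $M=O_\Lambda(Q^6)$, so $\log R=A^{6+o(1)}$ as $A\to\infty$. If $\beta<1/6$, then $a\log^\beta(e+R)\le A$ for large $A$, and $\Gamma_{a\omega_\beta}$ satisfies (i). If this class sufficed, Proposition~\ref{amplify} would give $\Lambda\le4C_*|B_1|$ for every $\Lambda$. \qed

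\subsection{Proof of Theorem~\ref{lil} for small $a$}
Now the seed is a deep hole which fills faster than mass can travel into it.

Let $\theta=2^{-30}$, let $A$ be a large power of two, and put $N=A^2/\theta$, $Q=N/\theta$ and $\Delta=1/Q$. Then $N\Delta=A\Delta^{1/2}=\theta$. Let $V$ be the periodic solution with
\[
V(x,0)=\prod_{j=1}^N\big(1-e((2j-1)\Delta+x)\big)\big(1-e((2j-1)\Delta-x)\big).
\]
Put $z=e(2\Delta)$, and write $\binom nk_z$ for the Gaussian binomial coefficients. The binomial theorem for these coefficients and Gauss's alternating sum~\cite[Chapter 3]{And} give
\begin{align*}
V(x,0)&=\sum_{|m|\le N}(-1)^m\binom{2N}{N+m}_ze(m^2\Delta+mx),\\
V(0,\Delta)&=\sum_{|m|\le N}(-1)^m\binom{2N}{N+m}_z=(-1)^N\prod_{j=1}^N(1-z^{2j-1}).
\end{align*}
Since $|1-z^{2j-1}|\ge8j\Delta$, we have $|V(0,\Delta)|\ge(8\Delta)^NN!\ge\theta^N$. The conserved norm $\|V(\cdot,s)\|_{L^2(\R/\Z)}$ is at most $4^N$, so $|\partial_xV|\le2\pi N\sqrt{2N+1}\,4^N\le5^N$. Hence $|V(x,\Delta)|\ge\theta^N/2$ for $|x|\le\frac12(\theta/5)^N$, and
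\[
\int_{|x|\le\theta}|V(x,\Delta)|^2\,dx\ge\tfrac14(\theta^3/5)^N .
\]
On the other hand, each of the $2N$ factors of $V(x,0)$ has modulus at most $44\theta$ for $|x|\le5\theta$. Therefore
\[
\int_{|x|\le5\theta}|V(x,0)|^2\,dx\le(44\theta)^{4N}\le\tfrac18(\theta^3/5)^N .
\]

Let $U$ be $V$ normalized in $L^2$, and take
\[
S=\{0,\Delta\},\quad G_0=\{\dist(x,\Z)\ge5\theta\},\quad G_\Delta=\{\dist(x,\Z)\le\theta\}.
\]
The two integral bounds give $2p\ge1+\frac18(\theta^3/80)^N$. A sequence $2ms+y(s)$ moves by at most $2N\Delta+A\Delta^{1/2}=3\theta$, while $\dist(G_0,G_\Delta)=4\theta$ and $2/Q<\theta$. So $q\le1/2$.

Take $J=\lceil e^{C_1A^2}\rceil$, with an absolute constant $C_1$ so large that $(p/q)^J\to\infty$ as $A\to\infty$. Since $p\ge1/2$ we have $\log M=O(J)$, and so $\log\log(16+R)\le C_2A^2$ with $C_2$ absolute. If $a\le a_0:=(2C_2)^{-1/2}$, then $\Gamma_a^{\rm br}$ satisfies (ii). By Proposition~\ref{amplify} it cannot suffice. \qed

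\subsection{Proof of Theorem~\ref{neg}(b)}
We build a dispersion relation under which mass passes back and forth across nearly empty gaps, at infinitely many scales.

Let $k_0$ be large. For $k\ge k_0$ put $L_k=(k!)^3$ and $\tau_k=n_kL_k^2$, where $n_k$ is the least power of two with $n_k\ge\log\log k$. Note that $\tau_k$ divides $\tau_{k+1}$. Let
\[
\Xi_k=\Big\{\sum_{j=k_0}^k\frac{m_j}{L_j}:m_j\in\{0,\dots,j\}\Big\}\subset L_k^{-1}\Z .
\]
The digits $m_j$ of a point of $\Xi_k$ are unique. Fix $\varphi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$, and set
\[
\Phi_k(\xi)=\frac\pi{\tau_k}\sum_{\zeta\in\Xi_k,\ m_k(\zeta)\text{ odd}}\varphi(L_k(\xi-\zeta)),\qquad\Phi=\sum_{k\ge k_0}\Phi_k .
\]
For $j>k$, both $\Xi_j$ and $\supp\Phi_j$ lie in the open $1/(4L_k)$-neighborhood of $\Xi_k$, where $\Phi_k$ is locally constant. So the functions $\Phi_k''$ have disjoint supports, and they have size $O(1/n_k)\to0$. The series therefore converges in $C^2$, and~\eqref{phase} holds if $k_0$ is large. On $\Xi_K$ we have $\Phi'=0$ and $\Phi=\pi\sum_{m_k\text{ odd}}\tau_k^{-1}$. In $\R^d$ we regard $\Phi$ as a function of the first coordinate.

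Let $P_k(y)=\binom{2k}k^{-1/2}(1+e^{iy})^k$. It has mean square $1$, and $|P_k(y)|^2\le2k\cos^{2k}(y/2)$. By the formula for $\Phi$ on $\Xi_K$, the function
\[
F(x,t)=\prod_{k=k_0}^KU_k\Big(\frac x{L_k},\frac t{\tau_k}\Big)
\]
is a periodic solution, where
\[
U_k(y,s)=\frac{1+e^{-i\pi s}}2P_k(y)+\frac{1-e^{-i\pi s}}2P_k(y+\pi).
\]
Since digits are unique, every subproduct of $F$ has mean square $1$ at all times.

Fix $a>0$ and put $\eps_k=c/(k\log k\log\log k)$, where $0<c\le1$ will be chosen in terms of $a$. Call $(y,s)$ \emph{$k$-allowed} if $|y-\pi j|\le1$ for some integer $j$, and $s$ is at distance more than $\eps_k$ from every integer of parity opposite to $j$. At all other points,
\[
|U_k(y,s)|^2\le Ck\eps_k^2+Ck\cos^{2k}(1/2).
\]
These bounds sum to at most $1/2$ if $k_0$ is large, independently of $c$. Let $R=\tau_K$, and let $\mathcal G$ be the set of $(x,t)\in\R\times[0,R]$ such that $(x/L_k,t/\tau_k)$ is $k$-allowed for all $k_0\le k\le K$. A union bound gives $\Avg(1_{\mathcal G_t}|F(\cdot,t)|^2)\ge1/2$ for every $t\in[0,R]$.

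Now let $\gamma\in\Gamma_{a\omega_{1/2}}(v)$ with $|v|\le1/R$, and let $Z$ be the set of $t\in[0,R]$ with $\dist(\gamma(t)\cdot e_1,\mathcal G_t)\le1$. We claim that each interval $[j\tau_k,(j+1)\tau_k]\subset[0,R]$ contains an interval of length $\eps_k\tau_k$ that misses $Z$. If not, there is a chain of times in $Z$ with steps at most $2\eps_k\tau_k$, which begins and ends within $\eps_k\tau_k$ of the two endpoints. The allowed multiples of $\pi L_k$ have opposite parities at the two ends of the chain. So at some step $\gamma$ moves by at least $(\pi-2)L_k-2$. But $\log\tau_k=O(k\log k)$, so in one step it moves by at most
\[
1+a\omega_{1/2}(2\eps_k\tau_k)\le1+Ca\sqrt c\,L_k .
\]
For small $c$ this is a contradiction, and the claim follows.

For all $k$ beyond some $k_1=k_1(a)>k_0$, the missed interval contains at least a proportion $\eps_k/2$ of the intervals $[i\tau_{k-1},(i+1)\tau_{k-1}]$ that make up $[j\tau_k,(j+1)\tau_k]$. Iterating,
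\[
|Z|/R\le\prod_{k=k_1}^K(1-\eps_k/2).
\]
This tends to $0$ as $K\to\infty$, because $\sum\eps_k=\infty$. Lemma~\ref{periodic}, with $\lambda$ uniform on $[0,R]$, shows that $\Gamma_{a\omega_{1/2}}$ does not suffice. \qed

\end{document}
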